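# Levinson's theorem for matrix potentials with a first moment: a proof using one finite matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Levinson theorem of Ballesteros, Franco Córdova, Naumkin and Schulz-Baldes for discrete Schrödinger operators on the line with matrix potentials having a first moment. The scattering phase is read off from the eigenvalues of a finite matrix, which lie in the closed upper half-plane. At a band edge their arguments tend to $0$, $\pi/2$ or $\pi$, and these limits count the bound and half-bound states. The proof uses neither analytic continuation nor contour integration.

## 1. The theorem and its context

Let $H=H_0+V$ act on $\ell^2(\mathbb Z,\mathbb C^L)$, and by the same formula on arbitrary sequences:
$$
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad V(n)=V(n)^*,\qquad \sum_{n\in\mathbb Z}\|nV(n)\|<\infty .
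$$
Throughout, $k$ is real, $z=e^{ik}$ and $E=2\cos k$. The *Jost solutions* $u^z_\pm$ are the $L\times L$ matrix solutions of $Hu=Eu$ with $u_\pm^z(n)=z^n(1+o(1))$ as $n\to\pm\infty$. For $z\neq\pm1$, define matrices $M_\pm,N_\pm$ by
$$
u_+^z=u_-^zM_++u_-^{1/z}N_+,\qquad u_-^{1/z}=u_+^{1/z}M_-+u_+^zN_- . \tag{1}
$$
The *scattering matrix* is
$$
\mathcal S^z=\begin{pmatrix}M_+^{-1}&-N_-M_-^{-1}\\-N_+M_+^{-1}&M_-^{-1}\end{pmatrix}.
$$
We prove below that these objects exist and that $\det\mathcal S^z$ is nonzero and continuously differentiable along the unit circle away from $\pm1$. Let $\Gamma_+^\epsilon$ be the arc $z=e^{ik}$, with $k$ running from $\pi\epsilon$ to $\pi(1-\epsilon)$.

**Theorem** ([1]). *The operator $H$ has a finite number $J_b$ of eigenvalues, counted with multiplicity, and none lies in $[-2,2]$. The space of bounded solutions $u:\mathbb Z\to\mathbb C^L$ of $Hu=\pm2u$ has dimension $J_h^\pm\le L$. With $J_h=J_h^++J_h^-$,*
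$$
2\pi i\left(J_b+\tfrac12J_h-L\right)=-\lim_{\epsilon\downarrow0}\int_{\Gamma_+^\epsilon}\det(\mathcal S^z)^{-1}\frac{d}{dz}\det(\mathcal S^z)\,dz .
$$

### Previous results

The scalar discrete theorem is due to Hinton, Klaus and Shaw [4]. Finitely supported matrix potentials are treated in [3], finite graphs with free leads in [5], and the continuous matrix problem on the half-line in [6]. Band-edge results for scalar Jacobi operators with a first moment appear in [10]. The results of [11] allow operator coefficients, but need a second moment for band-edge continuity and a third for finiteness of the discrete spectrum.

To my knowledge, the only previous proof of the theorem in the generality above is that of [1]. It takes its hardest step, the band-edge asymptotics, from a separate paper [2].

### What is new

The statement is that of [1], and the contribution is the proof. We show that the numbers of bound and half-bound states are given by the inertia of a finite matrix $F_k$ at $k=0$ and $k=\pi$. We then obtain the formula by following the arguments of the eigenvalues of $F_k$ between these points. This replaces the main steps of [1, 2] as follows.

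| Step | In [1, 2] | Here |
|---|---|---|
| Solutions | Jost solutions for all complex $z\ne0$, and auxiliary solutions at the band edges | One Neumann series, on the unit circle |
| Band edges | Gronwall estimates and block asymptotics of a Wronskian | One Wronskian evaluated at distance $\delta/k$ |
| Bound states | Kernels of $M_\pm$, a derivative identity, orders of zeros, and a separate finiteness proof | Completing a square |
| Counting | Argument principle with a double limit of contours | Adding arguments in $[0,\pi]$ |

Several ingredients have precedents. The Volterra construction in Lemma 1 is standard [12]. The idea of expanding the logarithmic derivative of the Jost solution at the threshold is due to Aktosun and Klaus [7] in the scalar continuous case. The matrix $F_k$ is a Feshbach reduction, and for free tails a version of Lemma 3 is in [5]. Expressing a scattering phase through the logarithm of a matrix with nonnegative imaginary part is familiar from spectral shift theory [8, 9]. Identity (9) is Jacobi's classical factorization.

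No result of these papers is assumed. Beyond elementary analysis and linear algebra, we use only the spectral theorem.

**Conventions.** Inner products are linear in the second slot, $\operatorname{Im}A=(A-A^*)/2i$, and scalars are identified with multiples of the identity.

## 2. The two tails

We treat both ends of the line at once by setting
$$
\hat u(n)=\begin{pmatrix}u(n)\\u(-n)\end{pmatrix},\qquad \hat V(n)=V(n)\oplus V(-n),\qquad \eta(n)=\sum_{j>n}j\|\hat V(j)\| .
$$
Since $\eta(n)\to0$, we can fix $R\ge1$ with $\eta(R)\le\frac14$. Outside $[-R,R]$, the equation $Hu=Eu$ says that $y=(\hat u(n))_{n\ge R}$ solves
$$
y(n+1)+y(n-1)+\hat V(n)y(n)=Ey(n),\qquad n>R. \tag{2}
$$

**Lemma 1.** *Equation (2) has a block diagonal $2L\times2L$ matrix solution $f_k$ such that, for $n\ge R$,*
$$
\|f_k(n)-z^n\|\le\tfrac43\eta(n)\le\tfrac13,\qquad \|f_k(n+1)-zf_k(n)\|\le\tfrac43\,\frac{\eta(n)}n . \tag{3}
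$$
*Each $f_k(n)$ is continuous and $2\pi$-periodic in $k$, and is $C^1$ off $\pi\mathbb Z$. A solution of (2) that tends to zero vanishes identically. For $k=0$, the bounded vector solutions are exactly $f_0c$ with $c\in\mathbb C^{2L}$.*

*Proof.* Put $s(0)=0$ and $s(p)=z^{p-1}+z^{p-3}+\dots+z^{1-p}$ for $p\geq1$, so that $|s(p)|\le p$. On bounded sequences indexed by $n\ge R$, define
$$
(Ky)(n)=\sum_{j>n}s(j-n)\hat V(j)y(j).
$$
Then $\|(Ky)(n)\|\le\eta(n)\|y\|_\infty$, so $1+K$ has an inverse of norm at most $\frac43$. From $s(p+1)+s(p-1)=Es(p)$ and $s(1)=1$ we get $(H_0-E)Ky=\hat Vy$ for $n>R$. Hence a bounded $y$ solves (2) if and only if $(1+K)y$ solves the free equation, that is, (2) with $\hat V=0$.

Let $f_k$ be $(1+K)^{-1}$ applied to the matrix sequence $(z^n)$. It is block diagonal, and the first bound in (3) is immediate. The second follows from $zs(p)-s(p-1)=z^p$, which gives
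$$
f_k(n+1)-zf_k(n)=\sum_{j>n}z^{j-n}\hat V(j)f_k(j).
$$

The free solutions are $z^na+z^{-n}b$ if $z\ne\pm1$, and $z^n(a+nb)$ otherwise. Only the zero solution tends to zero, and for $z=1$ only the constants are bounded. Since $(Ky)(n)\to0$ and $1+K$ is injective, the last two assertions follow.

For regularity, note that $(z^{-n}f_k(n))_n=(1+K')^{-1}1$, where $K'$ is defined like $K$ with $s(p)$ replaced by
$$
t(p)=z^ps(p)=\frac{z^{2p}-1}{2i\sin k},\qquad |t(p)|\le p,\qquad |\partial_kt(p)|\le\frac{2p}{|\sin k|}.
$$
Truncating the sum over $j$ in $K'$ gives operator-valued trigonometric polynomials in $k$. By the moment condition they converge uniformly in norm, and their derivatives converge locally uniformly off $\pi\mathbb Z$. Thus $K'$, and with it $(1+K')^{-1}$, has the stated regularity. ∎

The two blocks of $f_k$, continued to $\mathbb Z$ by the recursion $Hu=Eu$, give the Jost solutions:
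$$
f_k(n)=u_+^z(n)\oplus u_-^{1/z}(-n).
$$
They are unique by Lemma 1. For $z\ne\pm1$, their asymptotics show that the $2L$ columns of $(u_\pm^z,u_\pm^{1/z})$ are independent. These columns are therefore a basis of solutions, so (1) defines $M_\pm$ and $N_\pm$.

Lemma 1 also shows that **$H$ has no eigenvalue in $[-2,2]$**. Indeed, an $\ell^2$ solution tends to zero, so it vanishes on the tails and hence everywhere.

By (3), $f_k(n)$ is invertible and $\|f_k(n)^{-1}\|\le\frac32$. Set
$$
m_k=f_k(R+1)f_k(R)^{-1},\qquad B_k=\big(f_k(R)f_k(R)^*\big)^{-1}>0 .
$$

**Lemma 2.** *We have $m_{-k}=m_k^*$ and $\operatorname{Im}m_k=B_k\sin k$. Moreover,*
$$
m_k=m_0+ikB_0+o(k)\qquad(k\downarrow0).
$$

*Proof.* Let $W_{l,k}(n)=f_l(n)^*f_k(n+1)-f_l(n+1)^*f_k(n)$. The definition of $m_k$ and equation (2) give
$$
\begin{aligned}
W_{l,k}(R)&=f_l(R)^*(m_k-m_l^*)f_k(R),\\
W_{l,k}(n)-W_{l,k}(n-1)&=2(\cos k-\cos l)\,f_l(n)^*f_k(n).
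\end{aligned} \tag{4}
$$
For $l=\pm k$ the Wronskian is constant in $n$. Letting $n\to\infty$ yields $W_{-k,k}=0$ and $W_{k,k}=2i\sin k$, which are the first two assertions.

Now take $l=0$ and $0<k\le1$. For every $n\ge R$, summing the second line of (4) and then using (3) gives, with absolute implied constants,
$$
\begin{aligned}
W_{0,k}(R)&=W_{0,k}(n)+O(nk^2)\\
&=(z-1)f_0(n)^*f_k(n)+O\big(nk^2+\eta(n)/n\big)\\
&=ik+O\big(nk^2+k\eta(n)+\eta(n)/n\big).
\end{aligned}
$$
The last step uses $f_0(n)^*f_k(n)=z^n+O(\eta(n))$ and $|z^n-1|\le nk$.

Fix $\delta>0$ and choose $n=\lceil\delta/k\rceil$. As $k\downarrow0$ we have $nk\to\delta$ and $\eta(n)\to0$, so
$$
\limsup_{k\downarrow0}\|k^{-1}W_{0,k}(R)-i\|\le C\delta .
$$
Since $\delta$ is arbitrary, $W_{0,k}(R)=ik+o(k)$. The expansion now follows from the first line of (4), because $m_0^*=m_0$ and $f_k(R)\to f_0(R)$. ∎

## 3. The finite matrix

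Let $X=\ell^2(\{-R,\dots,R\},\mathbb C^L)$, which has dimension
$$
d=(2R+1)L .
$$
Let $H_R$ be the compression of $H$ to $X$, and let $\gamma x=\hat x(R)\in\mathbb C^{2L}$ be the pair of boundary values of $x\in X$. Define
$$
F_k=H_R-2\cos k+\gamma^*m_k\gamma .
$$
By Lemma 2,
$$
F_{-k}=F_k^*,\qquad \operatorname{Im}F_k=\sin k\;\gamma^*B_k\gamma,\qquad F_k=F_0+ik\,\gamma^*B_0\gamma+o(k)\quad(k\downarrow0). \tag{5}
$$
If $u$ is any sequence and $x$ is its restriction to $[-R,R]$, then
$$
\big((H-E)u\big)\big|_{[-R,R]}=F_kx+\gamma^*\big(\hat u(R+1)-m_k\hat u(R)\big). \tag{6}
$$

Call $u$ *outgoing* if $\hat u(n)=f_k(n)c$ for all $n\ge R$ and some $c\in\mathbb C^{2L}$. Every $x\in X$ has exactly one outgoing extension, with $c=f_k(R)^{-1}\gamma x$. For this extension the last term of (6) vanishes. Thus restriction gives an isomorphism
$$
\{\text{outgoing solutions of }Hu=Eu\}\;\cong\;\ker F_k . \tag{7}
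$$
Since $f_k$ is block diagonal, an outgoing solution with $u(R)=0$ vanishes for $n\ge R$, and hence everywhere. Therefore **$\dim\ker F_k\le L$, and $\gamma$ is injective on $\ker F_k$**.

**Lemma 3.** *If $\sin k\ne0$, then $F_k$ and $M_\pm$ are invertible, and*
$$
\det\mathcal S^z=(-1)^L\;\frac{\overline{\det F_k}}{\det F_k}\;\frac{\det f_{-k}(R)}{\det f_k(R)} . \tag{8}
$$
*In particular, $\det\mathcal S^z$ is nonzero and $C^1$ in $k$.*

*Proof.* If $F_kx=0$, then $\operatorname{Im}\langle x,F_kx\rangle=0$. By (5), $\gamma x=0$, so $x=0$. Thus $F_k$ is invertible, and by (7) there is no nonzero outgoing solution. If $M_+c=0$, then $u_+^zc=u_-^{1/z}N_+c$ is outgoing, so $c=0$. The same argument applies to $M_-$.

Consider the $L\times2L$ matrix solution $\Psi=(u_-^{1/z}M_-^{-1},\;u_+^zM_+^{-1})$. By (1),
$$
\hat\Psi=f_{-k}+f_k\Sigma,\qquad \Sigma=\begin{pmatrix}N_-M_-^{-1}&M_+^{-1}\\M_-^{-1}&N_+M_+^{-1}\end{pmatrix}.
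$$
Exchanging the block columns of $\Sigma$ and conjugating by $1\oplus(-1)$ gives $\mathcal S^z$. Hence $\det\mathcal S^z=(-1)^L\det\Sigma$.

Let $\psi$ be the restriction of $\Psi$ to $[-R,R]$, and put $D=m_k-m_{-k}$. Equation (6) reads $F_k\psi=\gamma^*Df_{-k}(R)$, so
$$
f_k(R)\Sigma=\gamma\psi-f_{-k}(R)=-\big(1-\gamma F_k^{-1}\gamma^*D\big)f_{-k}(R).
$$
Take determinants of these $2L\times2L$ matrices. Since $\det(1-AB)=\det(1-BA)$ and $F_k-\gamma^*D\gamma=F_k^*$,
$$
\det(1-\gamma F_k^{-1}\gamma^*D)=\det(1-F_k^{-1}\gamma^*D\gamma)=\det(F_k^{-1}F_k^*).
$$
This proves (8). The regularity follows from Lemma 1. ∎

Let $J_b^+$ and $J_b^-$ be the dimensions of the spectral subspaces of $H$ for $(2,\infty)$ and $(-\infty,-2)$.

**Lemma 4.** *The Hermitian matrix $F_0$ has exactly $J_h^+$ zero eigenvalues and $J_b^+$ positive eigenvalues. In particular, $J_h^+\le L$ and $J_b^+\le d$.*

*Proof.* For $k=0$, Lemma 1 shows that the outgoing solutions are exactly the bounded ones. So (7) gives $\dim\ker F_0=J_h^+$.

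Put $\mu_n=f_0(n+1)f_0(n)^{-1}$ for $n\geq R$. This matrix is Hermitian because $W_{0,0}(n)=0$, and $\|\mu_n-1\|\le\frac12$ by (3). Also $\mu_R=m_0$, and (2) gives $2-\hat V(n)=\mu_n+\mu_{n-1}^{-1}$ for $n>R$. Therefore, for $u\in\ell^2$ with restriction $x\in X$,
$$
\begin{aligned}
\langle u,(H-2)u\rangle={}&\langle x,(H_R-2)x\rangle+2\operatorname{Re}\sum_{n\ge R}\langle\hat u(n),\hat u(n+1)\rangle\\
&-\sum_{n>R}\big\langle\hat u(n),(\mu_n+\mu_{n-1}^{-1})\hat u(n)\big\rangle .
\end{aligned}
$$
Completing the squares, we obtain
$$
\langle u,(H-2)u\rangle=\langle x,F_0x\rangle-\sum_{n\ge R}\big\|\mu_n^{-1/2}\big(\hat u(n+1)-\mu_n\hat u(n)\big)\big\|^2 . \tag{9}
$$

By the spectral theorem, $J_b^+$ is the maximal dimension of a subspace on which the form of $H-2$ is positive definite. By (9), restriction maps any such subspace injectively onto one on which the form of $F_0$ is positive definite. Hence $J_b^+\le p$, where $p$ is the number of positive eigenvalues of $F_0$.

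Conversely, for $0<r<1$, extend $x\in X$ to $u\in\ell^2$ by
$$
\hat u(n)=r^{n-R}f_0(n)f_0(R)^{-1}\gamma x,\qquad n\ge R .
$$
Then $\hat u(n+1)=r\mu_n\hat u(n)$, so the sum in (9) is at most
$$
C(1-r)^2\sum_{j\ge0}r^{2j}\,\|x\|^2\le C(1-r)\|x\|^2,
$$
with $C$ independent of $r$ and $x$. For $r$ close to $1$, the form of $H-2$ is thus positive definite on the extension of the positive spectral subspace of $F_0$. Hence $J_b^+\ge p$. ∎

**The other band edge.** Let a tilde denote the objects belonging to the potential $-V$, with the same $R$. Let $U$ be multiplication by $(-1)^n$. Then $UHU=-\tilde H$, so
$$
J_b^-=\tilde J_b^+\le d,\qquad J_h^-=\tilde J_h^+\le L .
$$
Finite-dimensional spectral subspaces are spanned by eigenvectors, and $[-2,2]$ contains no eigenvalue. Hence $J_b=J_b^++J_b^-<\infty$. This proves every assertion of the theorem except the integral formula.

By uniqueness, $f_{\pi+k}(n)=(-1)^n\tilde f_k(n)$, so $m_{\pi+k}=-\tilde m_k$. Together with (5), this gives
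$$
UF_{\pi-k}U=-\tilde F_k^{\,*}. \tag{10}
$$

## 4. Adding the arguments

Let $0<k<\pi$. The matrix $F_k$ is invertible and $\operatorname{Im}F_k\ge0$. Its eigenvalues $\lambda_1,\dots,\lambda_d$, listed with algebraic multiplicity, therefore lie in $\{\operatorname{Im}\lambda\ge0\}\setminus\{0\}$. On this set, $\arg$ is a continuous function with values in $[0,\pi]$. The unordered eigenvalues depend continuously on the matrix, so
$$
\Phi(k)=\sum_{j=1}^d\arg\lambda_j
$$
is a continuous argument of $\det F_k$.

**Lemma 5.** *The endpoint limits of $\Phi$ are*
$$
\Phi(0+)=\pi\big(d-J_b^+-\tfrac12J_h^+\big),\qquad \Phi(\pi-)=\pi\big(J_b^-+\tfrac12J_h^-\big).
$$

*Proof.* As $k\downarrow0$, the eigenvalues of $F_k$ tend to those of $F_0$. By Lemma 4, $J_b^+$ of them have positive limits, and their arguments tend to $0$. Another $d-J_b^+-J_h^+$ have negative limits, and their arguments tend to $\pi$. The remaining $J_h^+$ eigenvalues tend to zero. We show that their arguments tend to $\pi/2$.

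Let $\lambda=\lambda(k)$ be any one of them, with a unit eigenvector $v=v(k)$. Let $w$ be the orthogonal projection of $v$ onto $\ker F_0$. Since $F_0v=\lambda v-(F_k-F_0)v\to0$, we have $v-w\to0$ and $\|w\|\to1$. By (5),
$$
\lambda\|w\|^2=\langle w,F_kv\rangle=\langle w,(F_k-F_0)v\rangle=ik\big(\langle\gamma w,B_0\gamma w\rangle+o(1)\big).
$$
As $B_0>0$ and $\gamma$ is injective on $\ker F_0$, the number $\langle\gamma w,B_0\gamma w\rangle$ stays above a positive constant. Hence $\arg\lambda\to\pi/2$, which proves the first formula.

By (10), the eigenvalues of $F_{\pi-k}$ are obtained from those of $\tilde F_k$ by $\lambda\mapsto-\bar\lambda$. Thus $\Phi(\pi-k)=\pi d-\tilde\Phi(k)$, and the second formula follows from the first applied to $-V$. ∎

**Proof of the integral formula.** By (3), $\|z^{-R}f_k(R)-1\|\le\frac13$. The power series of the logarithm therefore defines a continuous $2\pi$-periodic function
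$$
h(k)=\operatorname{tr}\log\big(z^{-R}f_k(R)\big),\qquad\text{with}\qquad \det f_k(R)=e^{2iLRk+h(k)}.
$$
For $0<k<\pi$, formula (8) becomes
$$
\det\mathcal S^z=(-1)^Le^{\theta(k)},\qquad \theta(k)=-2i\Phi(k)-4iLRk+h(-k)-h(k).
$$
The function $\theta$ is a continuous logarithm of a nonvanishing $C^1$ function. It is therefore $C^1$, and the integral over $\Gamma_+^\epsilon$ in the theorem equals $\theta(\pi-\pi\epsilon)-\theta(\pi\epsilon)$.

The difference $h(-k)-h(k)$ vanishes at $k=0$ and at $k=\pi$. By Lemma 5 and $d=(2R+1)L$, the integral thus converges to
$$
\begin{aligned}
\theta(\pi-)-\theta(0+)&=-2\pi i\big(J_b+\tfrac12J_h-d\big)-4\pi iLR\\
&=-2\pi i\big(J_b+\tfrac12J_h-L\big).
\end{aligned}
$$
This completes the proof of the theorem. ∎

## References

1. M. Ballesteros, G. Franco Córdova, I. Naumkin, H. Schulz-Baldes, *Levinson theorem for discrete Schrödinger operators on the line with matrix potentials having a first moment*, arXiv:2211.05021.
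2. M. Ballesteros, G. Franco Córdova, G. Garro, H. Schulz-Baldes, *Band edge limit of the scattering matrix for quasi-one-dimensional discrete Schrödinger operators*, Complex Anal. Oper. Theory **16** (2022); arXiv:2008.02177.
3. M. Ballesteros, G. Franco Córdova, H. Schulz-Baldes, *Analyticity properties of the scattering matrix for matrix Schrödinger operators on the discrete line*, J. Math. Anal. Appl. **497** (2021), 124856.
4. D. B. Hinton, M. Klaus, J. K. Shaw, *Half-bound states and Levinson's theorem for discrete systems*, SIAM J. Math. Anal. **22** (1991), 754–768.
5. A. M. Childs, D. Gosset, *Levinson's theorem for graphs II*, J. Math. Phys. **53** (2012); arXiv:1203.6557.
6. T. Aktosun, R. Weder, *High-energy analysis and Levinson's theorem for the selfadjoint matrix Schrödinger operator on the half line*, J. Math. Phys. **54** (2013), 012108.
7. T. Aktosun, M. Klaus, *Small-energy asymptotics for the Schrödinger equation on the line*, Inverse Problems **17** (2001), 619–632.
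8. F. Gesztesy, K. A. Makarov, S. N. Naboko, *The spectral shift operator*, arXiv:math/9901112.
9. J. Behrndt, M. M. Malamud, H. Neidhardt, *Scattering matrices and Weyl functions*, arXiv:math-ph/0604013.
10. I. Egorova, J. Michor, G. Teschl, *Scattering theory with finite-gap backgrounds: transformation operators and characteristic properties of scattering data*, arXiv:1201.5768.
11. D. Sher, L. Silva, B. Vertman, M. Winklmeier, *Scattering theory for difference equations with operator coefficients*, arXiv:2501.11194.
12. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, American Mathematical Society, Providence, 2000.
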